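\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bv}{\mathbf v}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Commuting integrals of confined Calogero--Moser systems]{Commuting integrals of confined Calogero--Moser systems for arbitrary Coxeter groups}
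\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known commuting integrals of the Calogero--Moser system with harmonic term, which underlie the Lassalle--Nekrasov correspondence, are tied to the classical root systems. We give a construction which works for every finite Coxeter group, including $E_6$, $E_7$, $E_8$, at all values of the coupling, and also for all Baker--Akhiezer and generalised locus configurations.

In dimension $N$ it gives $N$ commuting algebraically independent $2\times2$ matrix differential operators, one of which is the scalar Hamiltonian with harmonic or Coulomb term. In the harmonic case there are scalar integrals as soon as the group acts reducibly, for example when a centre of mass coordinate is present. We also obtain a complete commuting set of matrix integrals for the angular $N$-particle Calogero system, and a Lassalle--Nekrasov type correspondence on quasi-invariants of any Baker--Akhiezer configuration. The existence of scalar integrals for irreducible groups is not settled.
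\end{abstract}

\maketitle

\section{Introduction}

The system of particles on the line with inverse square interaction and harmonic confinement was solved by Calogero \cite{Cal71} in 1971. Olshanetsky and Perelomov \cite{OP83} attached such a system to any finite Coxeter group $W$ acting in $\R^N$. Its Hamiltonian is
\begin{equation}\label{HW}
\cH=-\Delta+\sum_{\alpha\in R_+}\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{(\alpha,x)^2}+\omega^2x^2,\qquad x^2=\sum_{i=1}^Nx_i^2,
\end{equation}
where $R$ is the root system of $W$ and the multiplicities $m_\alpha$ are $W$-invariant.

For $\omega=0$ Heckman \cite{Hec91} proved complete integrability for all $W$ at once, using the Dunkl operators $D_i$ \cite{Dun89}. For $\omega\ne0$ the situation is different. The spectrum is explicit for every $W$ and there are many integrals, but in general they do not commute with each other. In type $A$ a commuting family was found by Polychronakos \cite{Pol92}. The correspondence of Lassalle \cite{Las91} and Nekrasov \cite{Nek97} identifies it with the integrals of the trigonometric Calogero--Moser (CM) system. Similar formulas work in types $B$ and $D$, see \cite{Fei12}. All of them are built from the products $x_iD_i$, so they need a system of coordinate axes permuted by $W$. Berest and Chalykh \cite[Section 8]{BC20} point out that Liouville integrability does not seem to be known for the exceptional groups.

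The same limitation appears in the work of Feigin, Halln\"as and Veselov \cite{FHV21}. They define Hermite polynomials for any configuration $\cA$ admitting a Baker--Akhiezer function, but the commuting integrals and the Lassalle--Nekrasov correspondence are constructed only for systems of type $A$ and their deformations. A related question concerns the angular CM system, which lives on the sphere. Here the Liouville integrals are missing already in type $A$, see \cite{FH15,CL15}.

In this paper we construct complete commuting families for all these configurations, at the price of a small enlargement of the space of states. We say that a scalar differential operator in $N$ variables is \emph{$n$-integrable} if it belongs to a set of $N$ pairwise commuting, algebraically independent $n\times n$ matrix differential operators (cf.\ \cite{CGV99}). Thus $1$-integrability is the usual complete integrability. In the Coxeter case our results are as follows.

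\begin{theorem}\label{main}
Let $W$ be a finite Coxeter group acting in $\R^N$, $N\geq 3$, with arbitrary complex invariant multiplicities.
\begin{enumerate}
\item The operator \eqref{HW} is $2$-integrable. The same is true if $\omega^2x^2$ is replaced by the Coulomb potential $-\kappa/|x|$.
\item If $W$ acts reducibly, for instance if it fixes a non-zero vector, then \eqref{HW} is $1$-integrable.
\item If $W$ acts reducibly and $\omega^2x^2$ is replaced by an arbitrary function of $x^2$, then the operator is $2$-integrable. It is $1$-integrable if $W$ fixes a plane pointwise.
\end{enumerate}
\end{theorem}

Part (2) covers $E_6$ and $E_7$ in their standard realisations in $\R^8$, and $E_8$ in $\R^9$. Part (3) covers the angular system of $N$ Calogero particles. Part (1) holds in the same form for all the generalised locus configurations of \cite{BC20}. All the integrals are given by explicit formulas in terms of the integrals at $\omega=0$.

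The idea behind part (1) is simple. Let $L$ be the CM operator without external field. Its integrals act on the solutions of $L\psi=0$, and such a solution is determined by two functions on the sphere, its Cauchy data. This turns the integrals into commuting $2\times2$ matrix operators on the sphere. Each of them shifts a square root of the angular Hamiltonian by a constant, and the shift can be compensated by a radial Darboux transformation.

The ingredients have a history. In two dimensions, products of angular ladder operators and radial shift operators are a standard source of superintegrable systems, see Kalnins, Kress and Miller \cite{KKM11} and the recent paper \cite{MP26}. There the square root is removed by symmetrisation, which in higher dimension has no reason to preserve commutativity. We keep it as a matrix. Adjoining the root of a Casimir element to obtain ladder operators is also familiar from Mickelsson's step algebras \cite{Mic73}. The $\mathfrak{sl}_2$-multiplets generated by CM integrals go back to \cite{BR77,Woj83} and were used to produce non-commuting integrals of the confined, Coulomb and angular systems in \cite{HKL14,HLN14}. Part (2) is a short argument in the spirit of Jauch and Hill \cite{JH40}, applied to the creation and annihilation operators of \cite{OP83,BC20}.

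In Section \ref{secSetting} we describe the class of operators that we use. The main construction is in Section \ref{secLadder}, and part (1) is proved in Section \ref{secHarm}. In Section \ref{secLN} we show that the new integrals preserve quasi-invariants and fit into a commutative diagram of Lassalle--Nekrasov type. For repulsive Coxeter systems we also show that they give a maximal commutative algebra on each even energy level. Parts (2) and (3) are proved in Sections \ref{secScalar} and \ref{secAngular}.

We stress two things that we do not prove. We do not decide whether \eqref{HW} is $1$-integrable for irreducible groups such as $E_6$, $E_7$, $E_8$ in their reflection representations. Also, our integrals are not self-adjoint and do not single out an eigenbasis.

\section{Calogero--Moser operators related to configurations of hyperplanes}
\label{secSetting}

Let $V=\C^N$ with the standard bilinear form, and put $r=\sqrt{x^2}$ and $E=\sum x_i\partial_i$. We consider operators
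\begin{equation}\label{Lgen}
L=\Delta+\sum_{i=1}^Nb_i(x)\partial_i-u(x),
\end{equation}
where $b_i$ and $u$ are rational functions, homogeneous of degrees $-1$ and $-2$, and $\beta=\sum x_ib_i$ is a constant. This includes both usual forms of the CM operator,
\begin{equation}\label{twoforms}
\Delta-\sum_{\alpha\in\cA}\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{(\alpha,x)^2}
\qquad\text{and}\qquad
\Delta-\sum_{\alpha\in\cA}\frac{2m_\alpha}{(\alpha,x)}\partial_\alpha .
\end{equation}
We set
$$
\nu=\tfrac12(N-2+\beta),\qquad \theta=E+\nu .
$$
In polar coordinates
\begin{equation}\label{polar}
L=r^{-2}(\theta^2-C),
\end{equation}
where the \emph{angular Hamiltonian} $C$ commutes with $r$ and $E$. In particular,
\begin{equation}\label{sl2}
[L,x^2]=4(\theta+1),\qquad[\theta,x^2]=2x^2,\qquad[\theta,L]=-2L .
\end{equation}

For $N\ge2$ let $\cN$ be an irreducible component of the cone $\xi^2=0$ in $V$. It is the whole cone when $N\ge3$. We call $L$ \emph{admissible} if it belongs to a commutative algebra $\cQ=\bigoplus_{d\ \mathrm{even}}\cQ_d$ of differential operators with rational coefficients, with $L\in\cQ_2$, such that:
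\begin{enumerate}
\item[(I)] each non-zero $P\in\cQ_d$ is homogeneous of degree $-d$ and has order $d$, and its principal symbol $q_P(\xi)$ does not depend on $x$;
\item[(II)] there are homogeneous elements $P_2,\dots,P_N\in\cQ$ whose symbols $q_2,\dots,q_N$ are algebraically independent on $\cN$.
\end{enumerate}
For $N=1$ condition (II) is empty. We put $P_1=L$ and $q_1=\xi^2$. Then $q_1,\dots,q_N$ are algebraically independent on $V$. Indeed, a relation between them could be divided by a power of $q_1$ and restricted to $\cN$.

In each of the following cases there is an algebra $Q$ of polynomials and a homomorphism $q\mapsto L_q$ to differential operators, with $L_{\xi^2}=L$. For homogeneous $q$ the operator $L_q$ is homogeneous with principal symbol $q(\xi)$.
\begin{enumerate}
\item[(a)] $\cA=R_+$ for a finite Coxeter group $W$, the multiplicities are arbitrary invariant complex numbers, and $Q=\C[V]^W$. Here $L_q$ is the restriction of $q(D_1,\dots,D_N)$ to invariant functions \cite{Hec91}.
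\item[(b)] $\cA$ admits a Baker--Akhiezer function and $Q=Q_\cA$ is the algebra of quasi-invariants \cite{CV90,CFV99}.
\item[(c)] $\cA$ is a locus configuration of type $W$ and $Q$ is the algebra of its $W$-invariant quasi-invariants \cite[Theorem 3.3]{BC20}. This class contains the locus configurations of \cite{CFV99} and the deformed root systems.
\end{enumerate}
Take $\cQ$ to be the span of the $L_q$ with $q$ of even degree. In all three cases $Q\supset\delta^2\C[V]^W$, where $\delta$ is a product of non-isotropic linear forms and $W$ is trivial in case (b). The function $\delta$ does not vanish identically on $\cN$, and $\C[V]$ is finite over the even part of $\C[V]^W$. Hence (II) holds and all these operators are admissible.

\section{Ladder matrices: definition and properties}
\label{secLadder}

Let $N\ge2$. Denote by $\cD$ the algebra generated by the $\partial_i$ and the homogeneous elements of $\C(x)[r]$. Let $\cS\subset\cD$ consist of the operators commuting with $r$ and $E$, that is, of the operators on the sphere. Passing to polar coordinates, we write each element of $\cD$ uniquely as a finite sum $\sum r^ac_{ak}\theta^k$ with $c_{ak}\in\cS$. Its order is the maximum of $\operatorname{ord}c_{ak}+k$.

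We write $\equiv$ for equality modulo the left ideal $\cD L=\cD(\theta^2-C)$. By division with remainder, $\cD/\cD L$ is a free left module over $\cS[r^{\pm1}]$ with basis $1,\theta$. Put
$$
\bv=\begin{pmatrix}1\\ \theta\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}0&1\\ C&0\end{pmatrix},
\qquad\text{so that}\qquad \Gamma^2=C,\quad \theta\bv\equiv\Gamma\bv .
$$
Here and below scalar operators are identified with scalar matrices.

Let $P\in\cD$ commute with $L$ and be homogeneous of degree $-d$ and of order $d$. Write
\begin{equation}\label{ab}
r^dP=\sum_{k=0}^dc_k\theta^k,\qquad a=\sum_kc_{2k}C^k,\qquad b=\sum_kc_{2k+1}C^k,
\end{equation}
where $c_k\in\cS$. We define the \emph{ladder matrix} of $P$ by
\begin{equation}\label{Adef}
\bA_P=\begin{pmatrix}a&b\\ bC-d\,a&a-d\,b\end{pmatrix}.
\end{equation}
Since $P\equiv r^{-d}(a+b\theta)$ and $\theta r^{-d}=r^{-d}(\theta-d)$, it is the unique matrix over $\cS$ such that
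\begin{equation}\label{Achar}
\bv P\equiv r^{-d}\bA_P\bv .
\end{equation}
For even $d$ and rational $P$ its coefficients are rational, because \eqref{ab} is invariant under $r\mapsto-r$.

The simplest example is $L=\Delta$, $P=\partial_i$. A harmonic polynomial $h$ of degree $n$ gives two solutions $h$ and $r^{-2n-2\nu}h$ of the Laplace equation. Their Cauchy data are eigenvectors of $\Gamma$ with eigenvalues $\pm(n+\nu)$. On the first one $\bA_P$ acts as $h\mapsto\partial_ih$. On the second it acts, up to a factor, as multiplication by $x_i$ followed by harmonic projection. In both cases the eigenvalue of $\Gamma$ drops by one.

From now on $L$ is admissible.

\begin{proposition}\label{ladder}
For $P\in\cQ_d$ and $\tilde P\in\cQ_{\tilde d}$ we have
\begin{equation}\label{ladrel}
\bA_{P\tilde P}=\bA_P\bA_{\tilde P},\qquad\Gamma\bA_P=\bA_P(\Gamma-d).
\end{equation}
\end{proposition}

\begin{proof}
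Right multiplication by an element of $\cQ$ preserves $\cD L$. Hence \eqref{Achar} gives
$$
\bv P\tilde P\equiv r^{-d}\bA_P\bv\tilde P\equiv r^{-d-\tilde d}\bA_P\bA_{\tilde P}\bv ,
$$
which is the first relation. For the second one we compute $\theta\bv P$ in two ways:
$$
\theta\bv P\equiv\Gamma\bv P\equiv r^{-d}\Gamma\bA_P\bv,\qquad
\theta\bv P\equiv r^{-d}\bA_P(\theta-d)\bv\equiv r^{-d}\bA_P(\Gamma-d)\bv .
$$
\end{proof}

Let $\Pi_j(w)=w(w-2)\cdots(w-2j+2)$, with $\Pi_0=1$. For $P\in\cQ_d$ and $0\le j\le d$ define
\begin{equation}\label{Pj}
P_{(j)}=\bA_P\,r^{d-2j}\,\Pi_j(\theta+\Gamma).
\end{equation}
These are $2\times2$ matrix differential operators with rational coefficients. For a binary form $\phi=\sum\phi_js^{d-j}t^j$ of degree $d$ we put $P[\phi]=\sum\phi_jP_{(j)}$.

The CM integrals generate $\mathfrak{sl}_2$-multiplets whose members do not commute. The next theorem says that their matrix counterparts do.

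\begin{theorem}\label{multiplets}
We have
\begin{equation}\label{mult}
P[\phi]\,\tilde P[\tilde\phi]=(P\tilde P)[\phi\tilde\phi],
\end{equation}
so all the operators $P[\phi]$ commute with each other. Moreover,
\begin{equation}\label{action}
\begin{gathered}
{}[L,P[\phi]]=2P[t\partial_s\phi],\qquad[x^2,P[\phi]]=-2P[s\partial_t\phi],\\
[E,P[\phi]]=P[(s\partial_s-t\partial_t)\phi].
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Put $w=\theta+\Gamma$. By \eqref{ladrel}, moving $w$ to the right through $\bA_{\tilde P}r^{\tilde d-2j}$ replaces it by $w+(\tilde d-2j)-\tilde d=w-2j$. Since $\Pi_i(w-2j)\Pi_j(w)=\Pi_{i+j}(w)$, we get $P_{(i)}\tilde P_{(j)}=(P\tilde P)_{(i+j)}$. This is \eqref{mult}.

The last relation in \eqref{action} says that $P_{(j)}$ is homogeneous of degree $d-2j$. The identity $\Pi_j(w+2)-\Pi_j(w)=2j\,\Pi_{j-1}(w)$ gives
\begin{equation}\label{ex}
[x^2,P_{(j)}]=-2j\,P_{(j-1)} .
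\end{equation}
Finally, $L=r^{-2}(\theta-\Gamma)w$, so that
\begin{align*}
LP_{(j)}&=\bA_Pr^{d-2j-2}(\theta-\Gamma+2d-2j)(w-2j)\Pi_j(w),\\
P_{(j)}L&=\bA_Pr^{d-2j-2}(\theta-\Gamma)\,w\,\Pi_j(w-2).
\end{align*}
Both $(w-2j)\Pi_j(w)$ and $w\,\Pi_j(w-2)$ are equal to $\Pi_{j+1}(w)$. Therefore
\begin{equation}\label{eL}
[L,P_{(j)}]=2(d-j)P_{(j+1)},
\end{equation}
where the right-hand side is zero for $j=d$.
\end{proof}

To prove algebraic independence we need symbols. Say that a matrix operator $X$ has \emph{weight} $n$ if $\operatorname{ord}X_{ik}\le n+i-k$ for all $i,k$. Let $\bar X$ be the matrix of the symbols of these orders. Weights add and the matrices $\bar X$ multiply under composition. The matrix $\Gamma$ has weight $1$, and
$$
\bar\Gamma^2=\bar C=(x,\xi)^2-x^2\xi^2 .
$$
All our operators satisfy $\bar X=f+g\bar\Gamma$ with scalar functions $f,g$. We then call $\sigma(X)=f+g\gamma$ the \emph{symbol} of $X$. It is a function on the double cover
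$$
Y=\{(x,\xi,\gamma)\colon\gamma^2=(x,\xi)^2-x^2\xi^2\},
$$
and it may involve $r$. The symbol is multiplicative. If commuting operators have symbols which are algebraically independent on a component of $Y$, then the operators are algebraically independent. This follows by taking the part of top weight in a relation.

Introduce the following functions on $Y$:
\begin{equation}\label{etaz}
\tau=(x,\xi)+\gamma,\qquad\eta=\xi+\frac{\gamma-(x,\xi)}{x^2}\,x,\qquad z=\tau\eta=\tau\xi-\xi^2x .
\end{equation}
One checks that $\eta^2=0$, $(x,\eta)=\gamma$ and $(\xi,z)=\gamma\xi^2$. The map $(x,\xi,\gamma)\mapsto(\xi,z,\tau)$ is birational from $Y$ to $V\times\{z^2=0\}\times\C$, with inverse
\begin{equation}\label{inverse}
x=\frac{\tau\xi-z}{\xi^2},\qquad\gamma=\frac{(\xi,z)}{\xi^2}.
\end{equation}
We work on the component of $Y$ on which $z\in\cN$.

\begin{lemma}\label{symbol}
For $P\in\cQ_d$ the matrix $\bA_P$ has weight $d$ and symbol $r^dq_P(\eta)$. The operator $P_{(j)}$ has weight $d+j$ and symbol $r^{2d-2j}\tau^jq_P(\eta)$.
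\end{lemma}

\begin{proof}
In \eqref{ab} the operator $c_k$ has order at most $d-k$. Let $\bar c_k$ be its symbol of this order. By \eqref{Adef} the matrix $\bA_P$ has weight $d$ and $\sigma(\bA_P)=\sum\bar c_k\gamma^k$. On the other hand,
$$
r^dq_P(\xi)=\sum_k\bar c_k\,(x,\xi)^k .
$$
As $c_k$ commutes with $r$, the function $\bar c_k$ does not change when a multiple of $x$ is added to $\xi$. Replacing $\xi$ by $\eta$ we obtain $r^dq_P(\eta)=\sum\bar c_k\gamma^k$. The second claim follows since $\sigma(\theta+\Gamma)=\tau$.
\end{proof}

\section{Systems with harmonic and Coulomb terms}
\label{secHarm}

Consider the operators
$$
\cH=-L+\omega^2x^2,\qquad\cK=-L-\frac{\kappa}{r},\qquad\omega,\kappa\in\C .
$$
For $P\in\cQ_d$ define
\begin{align}
\cI_P&=P\big[(t^2-\omega^2s^2)^{d/2}\big],\label{IP}\\
\cK_P&=\bA_P\,B(\Gamma-d+1)\cdots B(\Gamma-1)B(\Gamma),\label{KP}
\end{align}
where
$$
B(g)=(2g-1)\,r^{-1}(\theta+g)-\kappa .
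$$

\begin{theorem}\label{harm}
Let $L$ be admissible and $N\geq2$. Then $P\mapsto\cI_P$ and $P\mapsto\cK_P$ extend to homomorphisms from $\cQ$ to the algebras of $2\times2$ matrix differential operators commuting with $\cH$ and with $\cK$, respectively. Each of the sets
$$
\cH,\ \cI_{P_2},\dots,\cI_{P_N}\qquad\text{and}\qquad\cK,\ \cK_{P_2},\dots,\cK_{P_N}
$$
is algebraically independent. In particular, $\cH$ and $\cK$ are $2$-integrable.
\end{theorem}

\begin{proof}
The map $P\mapsto\cI_P$ is multiplicative by \eqref{mult}. By \eqref{action},
$$
[\cH,P[\phi]]=-2P\big[(t\partial_s+\omega^2s\partial_t)\phi\big],
$$
and the vector field in the right-hand side annihilates $t^2-\omega^2s^2$. So $\cI_P$ commutes with $\cH$. Its term of top weight is $P_{(d)}$, whence $\sigma(\cI_P)=q_P(z)$ by Lemma \ref{symbol}. We also have $\sigma(\cH)=-\xi^2$. Since $\xi$ and $z\in\cN$ are independent coordinates on our component of $Y$, condition (II) gives the algebraic independence.

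In the Coulomb case put $K(g)=-r^{-2}(\theta^2-g^2)-\kappa r^{-1}$, so that $\cK=K(\Gamma)$. For $S(g)=r^{-1}(\theta+g)$ a direct calculation gives
$$
K(g-1)S(g)-S(g)K(g)=-\kappa r^{-2},\qquad K(g-1)-K(g)=-(2g-1)r^{-2}.
$$
Hence
$$
K(g-1)B(g)=B(g)K(g).
$$
By \eqref{ladrel} we have $F(\Gamma)\bA_P=\bA_PF(\Gamma-d)$ for any radial operator $F(g)$ depending polynomially on $g$. Taking $F=K$ we see that $\cK_P$ commutes with $\cK$. Taking for $F$ the product in \eqref{KP} we see that $\cK_P\cK_{\tilde P}=\cK_{P\tilde P}$.

The operator $B(\Gamma-i)$ has weight $2$ and symbol $2\gamma\tau/r$. So $\sigma(\cK_P)=q_P(2\gamma z)$. By \eqref{inverse}, for fixed generic $\xi$ the map $z\mapsto2\gamma z=2(\xi,z)z/\xi^2$ is dominant from $\cN$ to $\cN$. Independence follows as before.
\end{proof}

Together with example (a) of Section \ref{secSetting} this proves part (1) of Theorem \ref{main}.

\begin{remark}
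The matrices do not lower the number of independent integrals. For $N\ge3$ the cover $Y$ is irreducible, and the two eigenvalues of $\bar\cI_P$ are the two branches of $q_P(z)$. So each of the two eigenvalue branches gives $N$ independent functions on the phase space.
\end{remark}

\section{The Lassalle--Nekrasov correspondence and $\cA$-Hermite polynomials}
\label{secLN}

Let $\cU$ be the algebra generated by $\cQ$ and $x^2$. By \eqref{polar} and \eqref{sl2} it contains $\theta$ and $C$.

\begin{lemma}\label{entries}
The matrix entries of all the operators $P[\phi]$ belong to $\cU$.
\end{lemma}

\begin{proof}
Write $P=r^{-d}F(\theta)$ with $F(\theta)=\sum c_k\theta^k$ as in \eqref{ab}, and put $(\nabla F)(\theta)=F(\theta+2)-F(\theta)$. Commuting $P$ with $x^2$ $i$ times gives $r^{2i-d}\,\nabla^iF\in\cU$. Multiplying by $(x^2)^{d-i}$ we find that $r^d\,\nabla^iF\in\cU$ for $0\le i\le d$.

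The polynomial $\nabla^iF$ is $2^ii!\,c_i$ plus a combination of the $c_k$, $k>i$, with coefficients in $\C[\theta]$. By descending induction $r^dc_k\in\cU$ for all $k$. Hence the entries of $P_{(0)}=r^d\bA_P$ lie in $\cU$. The other $P_{(j)}$ are obtained from it by \eqref{eL}.
\end{proof}

In this section $L$ is the second operator in \eqref{twoforms}, and we are in case (a) or (b) of Section \ref{secSetting}. Thus $Q$ is the algebra of invariants or of quasi-invariants. It is preserved by $x^2$ and by all the $L_q$, see \cite{Hec91} and \cite[Section 4]{FHV21}, and therefore by $\cU$. In case (a) the algebra $\cU$ lies in the spherical subalgebra of the rational Cherednik algebra \cite{EG02}.

The Hermitisation map of \cite{FHV21} is $\chi_H=e^{-L/2}\colon Q\to Q$. It sends homogeneous elements to the $\cA$-Hermite polynomials, which are eigenfunctions of $E-L$. We let it act on both components of $Q\otimes\C^2$. For $P\in\cQ_d$ put
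$$
\cT_P=P\big[(st)^{d/2}\big]=\bA_P\,\Pi_{d/2}(\theta+\Gamma),\qquad\cT_P^H=P\big[(st-t^2)^{d/2}\big].
$$

\begin{theorem}\label{LN}
The operators $\cT_P$ commute with each other and with $E$. The operators $\cT^H_P$ commute with each other and with $E-L$. Each family, together with $E$ or $E-L$, contains $N$ algebraically independent elements. The diagram
\[
\begin{tikzcd}
Q\otimes\C^2 \arrow[r,"\chi_H"] \arrow[d,swap,"\cT_P"] & Q\otimes\C^2 \arrow[d,"\cT^H_P"] \\
Q\otimes\C^2 \arrow[r,"\chi_H"] & Q\otimes\C^2
\end{tikzcd}
\]
is commutative for all $P\in\cQ_d$.
\end{theorem}

\begin{proof}
The vertical maps are defined by Lemma \ref{entries}. The derivation $\ad L$ is locally nilpotent on $\cU$, and by \eqref{sl2} and \eqref{action}
$$
e^{-\ad L/2}E=E-L,\qquad e^{-\ad L/2}P[\phi(s,t)]=P[\phi(s-t,t)].
$$
This gives the diagram. It also gives the commutation relations, because $\cT_P$ is homogeneous of degree zero.

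The conjugation $X\mapsto e^{-x^2/4}Xe^{x^2/4}$ replaces $\phi(s,t)$ by $\phi(s,t+s/2)$. It sends $E-L$ to $\cH-\nu-1$ and $\cT^H_P$ to $(-1)^{d/2}\cI_P$, where $\omega=1/2$. So independence follows from Theorem \ref{harm}.
\end{proof}

The higher order operators considered in \cite[Section 7]{FHV21} for type $A$ can be treated in the same way.

\begin{corollary}
For any finite Coxeter group $W$ and any $p\in\C[V]^W$ the operator $E+L_p$ is $2$-integrable.
\end{corollary}

\begin{proof}
We may assume that $p=\sum_{k>0}p_k$ with $p_k$ homogeneous of degree $k$. Put $\tilde p=\sum p_k/k$. The derivation $\ad L_{\tilde p}$ of the spherical Cherednik algebra is locally nilpotent, and its exponential sends $E$ to $E+L_p$. Apply this automorphism to the entries of the $\cT_P$.
\end{proof}

In the repulsive Coxeter case the integrals also act on scalar wave functions, and they are complete in the spectral sense. Assume that we are in case (a), with $N\ge3$ and all $m_\alpha\le0$. Then $\nu>0$ and
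$$
Q=\bigoplus_{j,n\ge0}(x^2)^j\,\mathrm{Harm}_n ,
$$
where $\mathrm{Harm}_n$ is the kernel of $L$ on invariants of degree $n$, see \cite{DX14}. By \eqref{polar} the operator $C$ acts on $(x^2)^j\mathrm{Harm}_n$ by $(n+\nu)^2$. Let $\sqrt C$ act there by $n+\nu$. The map
$$
f\mapsto f^-=(f,\,-\sqrt Cf)^T
$$
identifies $Q$ with the sum of the eigenspaces of $\Gamma$ in $Q\otimes\C^2$ with negative eigenvalues. This sum is preserved by $\chi_H$ and, in view of \eqref{ladrel}, by every $X=P[\phi]$. In this way $X$ acts on $Q$ as the scalar operator $X_{11}-X_{12}\sqrt C$.

\begin{proposition}\label{complete}
On the eigenspace of $E-L$ in $Q$ with eigenvalue $2n$, the operators $\cT^H_P$ span a maximal commutative subalgebra of the algebra of all endomorphisms.
\end{proposition}

If $-1\in W$, for example for $E_7$ and $E_8$, then there are no other eigenspaces.

\begin{proof}
An endomorphism of a cyclic module over a commutative algebra is given by an element of the algebra. So by Theorem \ref{LN} it is enough to show that the vectors $\cT_P(x^2)^n$ span the invariants of degree $2n$.

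We use Maxwell's representation of harmonic polynomials (cf.\ \cite{FLP13}). The function $\psi=r^{-2\nu}$ satisfies $L\psi=0$. For an invariant $q$ of even degree $d$ write $L_q\psi=r^{-2\nu-2d}h_q$. The identity
$$
D_i(r^{2a}f)=r^{2a-2}(2a\,x_if+x^2D_if)
$$
shows that $h_q$ is an invariant polynomial of degree $d$, congruent modulo $x^2$ to $(-2)^d\nu(\nu+1)\cdots(\nu+d-1)\,q$. From $LL_q\psi=0$ and \eqref{polar} we get $Ch_q=(d+\nu)^2h_q$, that is, $h_q\in\mathrm{Harm}_d$. It follows that $q\mapsto h_q$ maps onto $\mathrm{Harm}_d$.

Let $P=L_q$ and apply \eqref{Achar} to $\psi$. This gives $\bA_P1^-=r^{-d}h_q^-$. The operator $\theta+\Gamma$ acts on $(x^2)^n1^-$ by $2n$, so
$$
\cT_P\,(x^2)^n=\Pi_{d/2}(2n)\,(x^2)^{n-d/2}h_q .
$$
The coefficient is non-zero for $d\le2n$, and these vectors span the required space.
\end{proof}

\section{Scalar integrals}
\label{secScalar}

Let now $V=V'\oplus V''$ be an orthogonal sum of spaces of positive dimensions $N'$ and $N''$. Let $L=L'+L''$, where $L'$ and $L''$ are admissible operators on $V'$ and $V''$. Primes will indicate the summand to which an object belongs. For a Coxeter group acting reducibly we are in this situation, since every root lies in one of two complementary invariant subspaces.

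For $P$ in $\cQ'$ or $\cQ''$ define
$$
P^\pm=e^{\pm\omega x^2/2}Pe^{\mp\omega x^2/2}.
$$

\begin{theorem}\label{scalar}
The operators
$$
(P')^+(P'')^-,\qquad P'\in\cQ'_d,\quad P''\in\cQ''_d,
$$
commute with each other and with $\cH=-L+\omega^2x^2$. For $\omega\ne0$ there are $N-1$ of them which are algebraically independent together with $\cH$. Thus $\cH$ is $1$-integrable.
\end{theorem}

\begin{proof}
The operators $(P')^+$ commute with each other, and so do the $(P'')^-$. The two families act in different variables. By \eqref{sl2},
$$
e^{\mp\omega x^2/2}\,\cH\,e^{\pm\omega x^2/2}=-L\mp2\omega(\theta+1),
$$
so $[\cH,P^\pm]=\pm2\omega d\,P^\pm$ for $P$ of order $d$. This proves the first claim.

Filter the operators by the total degree in $x$ and $\partial$, and put $y_\pm=\xi\mp\omega x$. For $\omega\neq0$ these are coordinates on $V\times V$. By (I) the leading term of $(P')^+(P'')^-$ is $q_{P'}(y'_+)\,q_{P''}(y''_-)$, and the leading term of $\cH$ is $-(y_+,y_-)$. Consider the $N-1$ functions
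$$
q'_i\cdot(q''_1)^{\deg q'_i/2}\quad(1\le i\le N'),\qquad(q'_1)^{\deg q''_j/2}\cdot q''_j\quad(2\le j\le N'')
$$
of $(y'_+,y''_-)$. Together with $q''_1$ they generate the field of all the $q'_i$ and $q''_j$, which has transcendence degree $N$. So they are algebraically independent. They do not involve $y'_-$, while $(y_+,y_-)$ does. For $\omega=0$ the operators $P_i'$, $P_j''$ themselves give $1$-integrability.
\end{proof}

This proves part (2) of Theorem \ref{main}. For example, if $V''$ is a line with coordinate $x_0$ and $L''=\partial_0^2$, then the integrals are
$$
(P')^+\,(\partial_0+\omega x_0)^d,\qquad P'\in\cQ'_d .
$$

\section{Angular Calogero--Moser systems and central fields}
\label{secAngular}

We keep the assumptions of Section \ref{secScalar} and suppose that $N'\ge2$. The constructions of Section \ref{secLadder} will be applied to $L'$, while $C$ still denotes the angular Hamiltonian of $L$.

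For $P'\in\cQ'_d$ and $P''\in\cQ''_d$ put
\begin{equation}\label{J}
J(P',P'')=\sum_{j=0}^dP'_{(j)}R_j,\qquad R_j=\frac{1}{2^jj!}\,(\ad x''^2)^jP'' .
\end{equation}

\begin{theorem}\label{angular}
The operators \eqref{J} commute with each other, with $L$ and with $x^2$. Hence they are $2\times2$ matrix operators on the sphere commuting with $C$. For any function $F$, there are $N-2$ of them which are algebraically independent together with $C$ and $-L+F(x^2)$.

If $N'=2$ and $L'=\partial_1^2+\partial_2^2$, then the same statements hold for the scalar operators
\begin{equation}\label{Jscalar}
\sum_{j=0}^d(x_1+ix_2)^{d-j}(\partial_1+i\partial_2)^jR_j .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{mult} and the Leibniz rule,
$$
J(P',P'')\,J(\tilde P',\tilde P'')=J(P'\tilde P',P''\tilde P''),
$$
so these operators commute. Since $P''$ has order $d$, we have $R_{d+1}=0$. Since it commutes with $L''$ and has degree $-d$, relations \eqref{sl2} give
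$$
[x''^2,R_j]=2(j+1)R_{j+1},\qquad[L'',R_j]=-2(d-j+1)R_{j-1}.
$$
Combining this with \eqref{ex} and \eqref{eL}, we see that the sums for $[x^2,J]$ and $[L,J]$ cancel term by term. So $J$ commutes with $\theta$, with $C$ and with all functions of $x^2$.

The operator $R_j$ has order at most $d-j$, and its symbol is the coefficient of $\epsilon^j$ in $q_{P''}(\xi''-\epsilon x'')$. Let $\gamma,\tau,\eta$ be the functions \eqref{etaz} for $V'$. By Lemma \ref{symbol}, $J$ has weight $2d$ and
$$
\sigma(J)=q_{P'}(\eta)\,q_{P''}(y),\qquad y=x'^2\xi''-\tau x'' .
$$
On our component of the double cover we use the birational coordinates $(x',\eta,\epsilon,x'',y)$, $\eta\in\cN'$, defined by
$$
\gamma=(x',\eta),\qquad\xi'=\eta+\epsilon x',\qquad\xi''=\frac{y+2\gamma x''}{x'^2}+\epsilon x'' .
$$

The functions $\sigma(J)$ depend on $\eta$ and $y$ only. If we adjoin $y^2$ to the field they generate, then all $q'_i(\eta)$, $i\ge2$, and all $q''_j(y)$ become algebraic over it. By (II) this field therefore has transcendence degree at least $(N'-1)+N''-1=N-2$.

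The symbol $\sigma(C)=(x,\xi)^2-x^2\xi^2$ does not depend on $\epsilon$. It does depend on $x''$, because its term linear in $x''$ is $-2\gamma\,(x'',y)/x'^2$. Finally, $\sigma(L)=\xi^2$ depends on $\epsilon$. This proves the independence.

For the last statement note that $x_1+ix_2$ and $\partial_1+i\partial_2$ commute. The products $(x_1+ix_2)^{d-j}(\partial_1+i\partial_2)^j$ satisfy the same relations \eqref{mult}, \eqref{ex} and \eqref{eL} as the $P'_{(j)}$. So the commutation relations are proved as above. The principal symbol of \eqref{Jscalar} is $q_{P''}(y)$ with
$$
y=(x_1+ix_2)\xi''-(\xi_1+i\xi_2)x'' ,
$$
which gives $N''=N-2$ independent functions. They do not involve $\xi_1-i\xi_2$, while $\sigma(C)$ does. All these functions, including $\sigma(C)$, are invariant under $\xi\mapsto\xi+\epsilon x$, while $\xi^2$ is not.
\end{proof}

For $N\ge3$ one of the two invariant summands has dimension at least two, so part (3) of Theorem \ref{main} follows. Taking for $V''$ the centre of mass line and for $V'$ its orthogonal complement, we get the following.

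\begin{corollary}
For $N\ge3$ and any coupling, the angular Hamiltonian of $N$ Calogero particles belongs to a set of $N-1$ commuting algebraically independent $2\times2$ matrix differential operators on $S^{N-1}$. The $N$-particle Calogero system is $2$-integrable in an arbitrary central field.
\end{corollary}

\section{Concluding remarks}

We have shown that adding a harmonic term to a rational CM operator preserves complete integrability, provided that one allows either two-component wave functions or one more oscillator. The two constructions have the same structure. A commutative algebra of ladder operators is multiplied by a ladder operator of the opposite sign for a second degree of freedom. In Section \ref{secScalar} this degree of freedom is the second summand. In Section \ref{secHarm} it is the radial motion, and separating it requires $\sqrt C$.

The main remaining question is whether the enlargement can be avoided for an irreducible group such as $E_8$. Our method does not answer it. On scalar functions the integrals have the form $X_{11}-X_{12}\sqrt C$, and there is no reason for their symmetrisations with respect to the sign of the root to commute. Likewise, Theorem \ref{angular} says nothing about the angular system of an irreducible group.

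By \eqref{ladrel} the integrals $\cT^H_P$ of positive degree shift the spectrum of $\Gamma$. So they act nilpotently on each eigenspace in Proposition \ref{complete}. This is in contrast with type $A$, where at generic coupling Lassalle's Hermite polynomials diagonalise the integrals coming from the trigonometric system. It would be interesting to know whether the exceptional groups admit a complete commuting family of self-adjoint differential operators, possibly with matrix coefficients.

\begin{thebibliography}{HLN14}

\bibitem[BR77]{BR77} G.~Barucchi and T.~Regge, \emph{Conformal properties of a class of exactly solvable $N$-body problems in space dimension one}, J. Math. Phys. \textbf{18} (1977), 1149--1153.

\bibitem[BC20]{BC20} Yu.~Berest and O.~Chalykh, \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.

\bibitem[Cal71]{Cal71} F.~Calogero, \emph{Solution of the one-dimensional $N$-body problems with quadratic and/or inversely quadratic pair potentials}, J. Math. Phys. \textbf{12} (1971), 419--436.

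\bibitem[CFV99]{CFV99} O.~A.~Chalykh, M.~V.~Feigin and A.~P.~Veselov, \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle}, Comm. Math. Phys. \textbf{206} (1999), 533--566.

\bibitem[CGV99]{CGV99} O.~A.~Chalykh, V.~M.~Goncharenko and A.~P.~Veselov, \emph{Multidimensional integrable Schr\"odinger operators with matrix potential}, J. Math. Phys. \textbf{40} (1999), 5341--5355.

\bibitem[CV90]{CV90} O.~A.~Chalykh and A.~P.~Veselov, \emph{Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. \textbf{126} (1990), 597--611.

\bibitem[CL15]{CL15} F.~Correa and O.~Lechtenfeld, \emph{The tetrahexahedric angular Calogero model}, arXiv:1508.04925.

\bibitem[Dun89]{Dun89} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem[DX14]{DX14} C.~F.~Dunkl and Y.~Xu, \emph{Orthogonal polynomials of several variables}, 2nd ed., Cambridge University Press, 2014.

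\bibitem[EG02]{EG02} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem[Fei12]{Fei12} M.~Feigin, \emph{Generalized Calogero--Moser systems from rational Cherednik algebras}, Selecta Math. \textbf{18} (2012), 253--281.

\bibitem[FH15]{FH15} M.~Feigin and T.~Hakobyan, \emph{On Dunkl angular momenta algebra}, arXiv:1409.2480.

\bibitem[FHV21]{FHV21} M.~V.~Feigin, M.~A.~Halln\"as and A.~P.~Veselov, \emph{Quasi-invariant Hermite polynomials and Lassalle--Nekrasov correspondence}, Comm. Math. Phys. \textbf{386} (2021), 107--141.

\bibitem[FLP13]{FLP13} M.~Feigin, O.~Lechtenfeld and A.~P.~Polychronakos, \emph{The quantum angular Calogero--Moser model}, arXiv:1305.5841.

\bibitem[HKL14]{HKL14} T.~Hakobyan, D.~Karakhanyan and O.~Lechtenfeld, \emph{The structure of invariants in conformal mechanics}, arXiv:1402.2288.

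\bibitem[HLN14]{HLN14} T.~Hakobyan, O.~Lechtenfeld and A.~Nersessian, \emph{Superintegrability of generalized Calogero models with oscillator or Coulomb potential}, Phys. Rev. D \textbf{90} (2014), 101701.

\bibitem[Hec91]{Hec91} G.~J.~Heckman, \emph{A remark on the Dunkl differential-difference operators}, in: Harmonic analysis on reductive groups, Progr. Math. \textbf{101}, Birkh\"auser, 1991, 181--191.

\bibitem[JH40]{JH40} J.~M.~Jauch and E.~L.~Hill, \emph{On the problem of degeneracy in quantum mechanics}, Phys. Rev. \textbf{57} (1940), 641--645.

\bibitem[KKM11]{KKM11} E.~G.~Kalnins, J.~M.~Kress and W.~Miller, \emph{A recurrence relation approach to higher order quantum superintegrability}, SIGMA \textbf{7} (2011), 031.

\bibitem[Las91]{Las91} M.~Lassalle, \emph{Polyn\^omes de Hermite g\'en\'eralis\'es}, C. R. Acad. Sci. Paris S\'er. I \textbf{313} (1991), 579--582.

\bibitem[MP26]{MP26} I.~Marquette and A.~J.~L.~Parr, \emph{Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI}, arXiv:2611.17117.

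\bibitem[Mic73]{Mic73} J.~Mickelsson, \emph{Step algebras of semi-simple subalgebras of Lie algebras}, Rep. Math. Phys. \textbf{4} (1973), 307--318.

\bibitem[Nek97]{Nek97} N.~Nekrasov, \emph{On a duality in Calogero--Moser--Sutherland systems}, arXiv:hep-th/9707111.

\bibitem[OP83]{OP83} M.~A.~Olshanetsky and A.~M.~Perelomov, \emph{Quantum integrable systems related to Lie algebras}, Phys. Rep. \textbf{94} (1983), 313--404.

\bibitem[Pol92]{Pol92} A.~P.~Polychronakos, \emph{Exchange operator formalism for integrable systems of particles}, Phys. Rev. Lett. \textbf{69} (1992), 703--705.

\bibitem[Woj83]{Woj83} S.~Wojciechowski, \emph{Superintegrability of the Calogero--Moser system}, Phys. Lett. A \textbf{95} (1983), 279--281.

\end{thebibliography}

\end{document}
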